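\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\odd}{\mathrm{odd}}
\newcommand{\exc}{\mathrm{exc}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\di}{\displaystyle}

\title{Pairing Joins and Repairing Random Trees\\ for the Prize-Collecting TSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a randomized $(3/2-10^{-37})$-approximation algorithm for the
prize-collecting travelling salesman problem, relative to its natural LP
relaxation. The previous saving over $3/2$ was less than $10^{-100}$. We
combine a maximum entropy tree with a new deterministic algorithm that pays
$3/2$ times the fractional length but only $4/3$ times the fractional penalty.
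\end{abstract}

\section{Introduction}
An instance of the prize-collecting travelling salesman problem (PC-TSP)
consists of a set $V$ of $n$ vertices, a metric $c$ on $V$, a depot $r\in V$ and
a penalty $\pi_v\geq 0$ for each vertex. A solution is a cycle through $r$,
possibly with only one or two vertices. Its cost is its length plus the
penalties of the vertices it misses.

Bienstock et al.~\cite{BGSW} obtained the ratio $2.5$ by LP rounding, and Goemans
and Williamson \cite{GW} the ratio $2$ by a primal-dual method. Archer et
al.~\cite{ABHK} went below $2$, and Goemans \cite{G09} reached $1.91457$ by
combining the first two algorithms. The ratio then fell to $1.774$ \cite{BN},
$1.599$ \cite{BKN} and $1.55576$ \cite{Li}. Very recently, Alimi \cite{Alimi}
obtained $3/2$. He also showed that a ratio of $3/2-\varepsilon$ for the TSP,
relative to the subtour relaxation, gives $3/2-\varepsilon^3/16$ for PC-TSP.
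Karlin, Klein and Oveis Gharan \cite{KKO22,KKO23} provide
$\varepsilon=10^{-36}$, so his ratio is $3/2-10^{-108}/16$. The value
$\varepsilon=10^{-34}$ of \cite{GKL} would give $3/2-10^{-102}/16$.

We prove three results, all relative to the LP.
\begin{itemize}
\item A deterministic algorithm finds a solution costing at most $3/2$ times the
length plus $4/3$ times the penalty of any fractional solution
(Theorem~\ref{thm:bi}). Both factors are $3/2$ in \cite{Alimi}.
\item A randomized algorithm has ratio $3/2-10^{-37}$ (Theorem~\ref{thm:main}).
Thus the saving in the analysis of \cite{KKO22} passes to PC-TSP up to a constant
factor, instead of being cubed.
\item Any ratio $3/2-\varepsilon$ for the TSP, relative to the subtour
relaxation, gives $3/2-\varepsilon^2/18$ for PC-TSP (Theorem~\ref{thm:box}).
\end{itemize}

We work in Alimi's framework: a primal-dual tree, followed by a parity correction
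that is rewarded for reaching new vertices. There are two new ingredients. The
first is to build parity corrections in pairs and move Eulerian components from
one to the other. The second is to show that a random tree drawn from a slightly
scaled LP solution can be repaired so as to recover the cost of scaling, while
changing little of the tree.

\section{Growing and Pruning Trees}\label{sec:tree}

We use the following relaxation. It omits some constraints of the one in
\cite{G09}, so our guarantees hold for that relaxation too.
$$\begin{array}{lll}
 & \mbox{Min}\quad \di c(x)+\sum_{v\in V}\pi_v(1-y_v)\\
(LP) & x(\delta(X))\geq 2y_v & v\in X\subseteq V\setminus\{r\}\\
 & x\geq 0,\quad 0\leq y\leq 1,\quad y_r=1.
\end{array}$$
Fix a feasible solution $(x,y)$. For $X\subseteq V$ let
$$h(X)=\max_{v\in X}y_v,\qquad P(X)=\sum_{v\in X}\pi_v(1-y_v),$$
with $h(\emptyset)=0$. We identify a multiset $A$ of edges with its multiplicity
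vector. We write $d_A(X)=A(\delta(X))$, and $\odd(A)$ for the set of vertices of
odd degree. An \emph{$O$-join} is a multiset $A$ with $\odd(A)=O$. A
\emph{fractional $O$-join} is a vector $z\geq0$ with $z(\delta(X))\geq1$ whenever
$|X\cap O|$ is odd; it suffices to check the sets $X$ that avoid $r$. A connected
Eulerian multigraph containing $r$ can be shortcut to a solution on the same
vertices.

We recall the growth process of \cite{GW}. Its input is a set $R$ of frozen
vertices and a budget for every other vertex. It maintains a partition of $V$
into \emph{clusters}, initially singletons. A cluster $C$ is \emph{active} while
it avoids $R$ and contains a vertex with unspent budget. One such vertex, the
\emph{payer}, then spends its budget at unit rate to increase a variable
$\lambda_C$, initially zero. The \emph{slack} of an edge is
$$\bar c_e=c_e-\sum_{C:\,e\in\delta(C)}\lambda_C.$$
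As soon as an edge of slack zero joins two clusters that do not both meet $R$, we
merge them and add the edge to a forest $\Gamma$ on $V$. We stop when no cluster
is active or only one cluster remains.

The clusters that ever occur form a laminar family, and $\Gamma$ induces a tree on
each of them. The final slacks are nonnegative and vanish on $\Gamma$. A cluster
avoiding $R$ is \emph{dead} if it is inactive at some moment. Each vertex of a
dead cluster $D$ spends its whole budget, and spends it on clusters contained in
$D$. If $p_v$ is the amount spent by $v$, then
\begin{equation}\label{eq:pay}
\sum_C\lambda_C(1-h(C))\leq\sum_v p_v(1-y_v),
\end{equation}
because a payer belongs to its cluster. The \emph{rate} of a multiset $A$ at a
given moment is $\sum_{C\text{ active}}d_A(C)$. Its integral over time is
$c(A)-\bar c(A)$.

For a multigraph $H$, the \emph{pieces} of $H$ in a set $C$ are the connected
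components of the subgraph induced on $C\cap V(H)$, and $k_H(C)$ is their number.
The pieces at a given moment are those in the current clusters. A piece is active
if its cluster is. For $H=\Gamma$ the pieces are the clusters themselves.

Let $H$ be a forest, each edge of which lies inside some cluster, and let
$Z\subseteq V(H)$. Scan the edges of $H$ in \emph{merging order}, that is, in the
order in which their ends come to share a cluster. Keep an edge unless, together
with those kept before, it would connect two vertices of $Z$. Call the resulting
forest $H_Z$. This construction and the next two propositions are, for the growth
forest, from \cite[Sections 2.1 and 2.4]{Alimi}, which builds on \cite{ABHK}.

\begin{prop}\label{prop:forest}
(i) Let $Q$ be a piece of $H$ in a cluster, or a tree of $H$. If $Q$ avoids $Z$,
all its edges are kept. Otherwise every vertex of $Q$ is joined to $Z$ by kept
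edges inside $Q$.

(ii) At any moment, contracting the pieces turns $H_Z$ into a forest in which no
path joins two pieces that meet $Z$. The rate of any $A\subseteq H_Z$ is at most
$$2\,\big|\{Q:\ Q\cap Z=\emptyset,\ d_A(Q)>0\}\big|-\sum_{Q\text{ inactive}}d_A(Q),$$
where $Q$ ranges over the pieces.
\end{prop}

\begin{proof}
The edges inside $Q$ are scanned before those leaving $Q$. So both ends of a
rejected edge inside $Q$ are joined to $Z$ inside $Q$, which gives (i).
Contracting subtrees of a forest leaves a forest. By (i), a shortest path between
two pieces meeting $Z$ would connect two vertices of $Z$ in $H_Z$, which is
impossible. Hence the number of edges of $A$ between pieces is at most the number
of pieces that avoid $Z$ and have $d_A(Q)>0$. The rate is twice this number of
edges, less the degrees of the inactive pieces.
\end{proof}

The vector $x/2$ may put only $h(X)$ across an odd cut $\delta(X)$. The remainder
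will come from copies of edges of $H$. Given $\theta\in(0,1]$, call a set $X$
\emph{low} if $h(X)<\theta$.

\begin{prop}\label{prop:copy}
Let $A$ be a multiset of edges of $H$. For every $\theta$ there is a set
$I_\theta\subseteq H$ such that $d_A(X)+d_{I_\theta}(X)$ is even for all low $X$,
and the rate of $I_\theta$ is at most
$$2\,\big|\{Q\text{ active and low}:\ d_{I_\theta}(Q)>0\}\big|
+\big|\{Q\text{ inactive}:\ d_A(Q)\text{ odd}\}\big|.$$
If $\theta$ is uniform and $u=E[I_\theta]$, then $u(\delta(X))\geq1-h(X)$ whenever
$d_A(X)$ is odd.
\end{prop}

\begin{proof}
Let $Z=\{v\in V(H):y_v\geq\theta\}$. A tree of $H_Z$ either contains a vertex of
$Z$, or is a tree of $H$ and so contains an even number of vertices of $\odd(A)$.
Thus some $I_\theta\subseteq H_Z$ makes all degrees of $A+I_\theta$ outside $Z$
even. In Proposition~\ref{prop:forest}(ii), an inactive piece contributes a
positive amount only if it is low and $d_{I_\theta}(Q)=1$. The amount is then $1$,
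and $d_A(Q)$ is odd. Finally, if $d_A(X)$ is odd, then $I_\theta$ crosses
$\delta(X)$ whenever $\theta>h(X)$.
\end{proof}

Fix $a\geq1/3$. The \emph{first growth} has $R=\emptyset$ and budgets $a\pi_v$ for
$v\neq r$. The depot has an infinite budget and always pays for its own cluster,
so $\Gamma$ is a spanning tree. Define
$$g(C)=\begin{cases}x(\delta(C))/2-h(C)&r\notin C,\\ x(\delta(C))/2&r\in C,\end{cases}
\qquad G=\bar c(x)+2\sum_C\lambda_C\,g(C).$$
These quantities are nonnegative. Since
$c(x)=G+2\sum_{C\not\ni r}\lambda_Ch(C)$, inequality (\ref{eq:pay}) gives
\begin{equation}\label{eq:dual}
2\sum_{v\neq r}p_v=2\sum_{C\not\ni r}\lambda_C\leq c(x)-G+2aP(V).
\end{equation}

Let $S$ be any spanning tree on $V$. Its \emph{excess} is
$$\exc(S)=\bar c(S)+2\sum_C\lambda_C\,(k_S(C)-1),$$
so that $\exc(\Gamma)=0$. To \emph{prune} $S$, repeat the following while
possible: if a piece of the current tree in a dead cluster is left by exactly one
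edge, delete the piece and the edge. The result is a tree containing $r$. The next
proposition extends \cite[Lemma 2.1]{Alimi} from $\Gamma$ to arbitrary trees.

\begin{prop}\label{prop:tree}
Let $B$ be obtained by pruning $S$, and let $K=V(B)$. There is a vector $u\geq0$
such that $x/2+u$ is a fractional $\odd(B)$-join and
$$c(B)+c(u)+2a\,\pi(V\setminus K)\leq c(x)-G+2\,\exc(S)+2aP(V)+2aP(K).$$
\end{prop}

\begin{proof}
Apply Proposition~\ref{prop:copy} with $H=A=B$. Then $x/2+u$ is a fractional
$\odd(B)$-join.

At any moment, $B$ is a tree on its pieces. Its rate is therefore
$$2\,(\text{number of active pieces}-1)+\sum_{Q\text{ inactive}}(2-d_B(Q)).$$
By pruning, each term of the sum is at most $0$, and at most $-1$ if $d_B(Q)$ is
odd. So the rate of $B+I_\theta$ is at most $-2$, plus $2$ for each active piece,
plus another $2$ for each active low piece.

Consider an active cluster $C$ with payer $v$. The pieces of $B$ in $C$ are the
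nonempty intersections of $K$ with the pieces of $S$ in $C$. The $k_S(C)-1$ pieces
of $S$ that avoid $v$ contribute at most $4$ each. Let $Q$ be the piece of $S$
that contains $v$.
\begin{itemize}
\item If $v=r$, then $Q$ contributes $2$, which cancels the $-2$.
\item If $v\in K\setminus\{r\}$, then $Q$ contributes $2$, and can contribute
another $2$ only if $y_v<\theta$.
\item If $v\notin K$, then $v$ was deleted with a piece in a dead cluster $D$, and
$C\subseteq D$ because $v$ pays for $C$. What remained of $Q$ at that step was
connected, so it was deleted with $v$. Thus $Q$ contributes nothing.
\end{itemize}
We integrate over time, average over $\theta$, and use
$\bar c(B+I_\theta)\leq2\bar c(S)$. This gives
$$c(B)+c(u)\leq2\sum_{v\in K\setminus\{r\}}p_v+2aP(K)+2\,\exc(S).$$
Every $v\notin K$ lies in a dead cluster and so has $p_v=a\pi_v$. The claim now
follows from (\ref{eq:dual}).
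\end{proof}

\section{Pairing Joins}\label{sec:join}

We next correct the parity of $B$ while collecting penalties outside $K$. We need
the following integrality theorem \cite[Theorem 6.1 and Section 6.2]{Alimi}.

\begin{prop}[Alimi]\label{prop:alimi}
Let $\ell\geq0$ be edge lengths and let $O\subseteq V$ have even size. Let $\cL$ be
a laminar family of subsets of $V\setminus O$, each connected internally by edges
of length zero, with weights $\lambda_C\geq0$. One can find in polynomial time an
$O$-join that is a forest and minimizes
$$\ell(z)+\sum_{C\in\cL}\lambda_C\max\{z(\delta(C))-2,\,0\}$$
over all fractional $O$-joins $z$.
\end{prop}

Alimi attaches a doubled forest to such a join. This leads to the coefficient
$3/4$ where the next proposition has $2/3$. We instead put a single copy of the
forest into a second join, and hand over to the first join whatever the second
fails to connect. (Pairs of joins also appear, for a different purpose, in
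\cite{LiPath}.) Say that a multiset of edges is \emph{attached} to $K$ if each of
its connected components meets $K$.

\begin{prop}\label{prop:pair}
Let $r\in K\subseteq V$ and let $O\subseteq K$ have even size. One can find in
polynomial time an $O$-join $N$, attached to $K$, with the following property. For
every $y\in[0,1]^V$ and every fractional $O$-join $z$ with
$z(\delta(X))\geq h(X)$ for all $X\subseteq V\setminus\{r\}$,
$$c(N)+\pi\big(V\setminus(K\cup V(N))\big)\leq
c(z)+\frac23\,\pi(V\setminus K)+\frac12\,P(V\setminus K).$$
\end{prop}

\begin{proof}
Run a second growth with $R=K$ and budgets $\pi_v/3$. In this proof, clusters,
$\lambda$ and $\Gamma$ refer to this run. For a family $\mathcal X$ of clusters let
$$\lambda(\mathcal X)=\sum_{C\in\mathcal X}\lambda_C,\qquad
\mu(\mathcal X)=\sum_{C\in\mathcal X}\lambda_C(1-h(C)).$$

\emph{The rounds.} Set $K_0=K$. In round $j=0,1,\dots$ we construct a join $J_j$, a
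forest $F_j$ and a set $K_{j+1}$. Let
$$A_j=F_0+\dots+F_{j-1},\qquad O_j=O\,\triangle\,\odd(A_j)\subseteq K_j,$$
and let $\cL_j$ be the family of clusters that avoid $K_j$.

Let $J_j$ be the $O_j$-join given by Proposition~\ref{prop:alimi} for $\cL_j$ and
$\ell_e=c_e-\sum_{C\in\cL_j:\,e\in\delta(C)}\lambda_C$. The proposition applies
because the edges of $\Gamma$ inside a member of $\cL_j$ have $\ell_e=0$. The leaves
of $J_j$ lie in $O_j$, so $J_j$ is attached to $K_j$. Let $\cJ_j$ consist of the
members of $\cL_j$ that meet $V(J_j)$. The join crosses each of them at least
twice. Hence every fractional $O_j$-join $z'$ satisfies
\begin{equation}\label{eq:disc}
c(J_j)-2\lambda(\cJ_j)\leq c(z')-\sum_{C\in\cL_j}\lambda_C\min\{z'(\delta(C)),2\}.
\end{equation}

Let $Z_j=K_j\cup V(J_j)$. Start from $\Gamma_{Z_j}$ and discard the trees that avoid
$Z_j$; each of these spans a dead cluster. Then, while some dead cluster avoids
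$Z_j$ and is left by exactly one edge, delete all edges with an end in it. The
remaining edges form $F_j$, which is attached to $Z_j$. Put
$K_{j+1}=Z_j\cup V(F_j)$ and $\cF_j=\cL_j\setminus(\cJ_j\cup\cL_{j+1})$. The set
$V\setminus K_{j+1}$ is a union of dead clusters, so
\begin{equation}\label{eq:dead}
\pi(V\setminus K_j)=3\lambda(\cL_j)\qquad\text{for }j\geq1.
\end{equation}
We stop at the first round $m\geq1$ with $K_{m+1}=K_m$. Then $m\leq n$ and
$\cJ_m=\emptyset$.

\emph{The pairing.} For an $O_j$-join $M$ attached to $K_j$, let
$$f_j(M)=c(M)+\pi\big(V\setminus(K_j\cup V(M))\big).$$
We construct such joins $N_j$ backwards, starting with $N_m=J_m$. For $j<m$, the
multiset $F_j+N_{j+1}$ is an $O_j$-join attached to $Z_j$. Let $M'$ be the union of
its components that meet $K_j$, and let $M''$ be the rest. The components of $M''$
are Eulerian, since $O_j\subseteq K_j$, and each of them meets $V(J_j)$. Therefore
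both $M'$ and $J_j+M''$ are $O_j$-joins attached to $K_j$. Let $N_j$ be the one with
the smaller value of $f_j$. Every vertex of $K_{j+1}\cup V(N_{j+1})$ outside $K_j$
lies on at least one of the two, so
$$2f_j(N_j)\leq c(J_j)+c(F_j)+\pi(V\setminus K_j)+f_{j+1}(N_{j+1}).$$
We return $N=N_0$.

Let $\alpha_j=2^{-j-1}$ for $j<m$, and $\alpha_m=2^{-m}$. These weights sum to $1$,
and $\alpha_i=\sum_{j>i}\alpha_j$ for $i<m$. So for any numbers $t_i$,
\begin{equation}\label{eq:tail}
\sum_{i<m}\alpha_it_i=\sum_{j\leq m}\alpha_j\sum_{i<j}t_i.
\end{equation}
Unrolling the recursion and applying (\ref{eq:tail}) to $t_i=c(F_i)$, we get
\begin{equation}\label{eq:unroll}
f_0(N)\leq\sum_{j\leq m}\alpha_j\big(c(A_j)+c(J_j)+\pi(V\setminus K_j)\big).
\end{equation}

\emph{The cost of a round.} Fix $j$, and let $I_\theta$ and $u$ be given by
Proposition~\ref{prop:copy} for $H=\Gamma$ and $A=A_j$. An inactive cluster avoiding
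$Z_i$ is dead, so it is not left by exactly one edge of $F_i$. By
Proposition~\ref{prop:forest}(ii), the rate of $F_i$ is therefore at most twice the
number of active clusters in $\cF_i$, less the number of inactive clusters $C$ with
$d_{F_i}(C)$ odd. If $d_{A_j}(C)$ is odd, then so is $d_{F_i}(C)$ for some $i<j$.
Thus the inactive clusters contribute at most $0$ to our bound on the rate of
$A_j+I_\theta$, and
$$c(A_j)+c(u)\leq2\sum_{i<j}\lambda(\cF_i)+2\sum_{C\in\cL_0}\lambda_Cq_C.$$
Here $q_C\leq1-h(C)$ is the probability that $C$ is low and $d_{I_\theta}(C)>0$.

The vector $z'=z+u$ is a fractional $O_j$-join. Indeed, let $r\notin X$ and let
$|X\cap O_j|$ be odd. Either $|X\cap O|$ is odd, or $d_{A_j}(X)$ is odd and
$z'(\delta(X))\geq h(X)+(1-h(X))$. For $C\in\cL_j$ we have $d_{A_j}(C)=0$, so
$d_{I_\theta}(C)$ is even whenever $C$ is low. Hence
$z'(\delta(C))\geq h(C)+2q_C$, and this lower bound is at most $2$. Adding
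(\ref{eq:disc}) now cancels the terms $q_C$ with $C\in\cL_j$:
$$c(A_j)+c(J_j)\leq c(z)+2\sum_{i<j}\lambda(\cF_i)+2\lambda(\cJ_j)
-\lambda(\cL_j)+\mu(\cL_j)+2\mu(\cL_0\setminus\cL_j).$$

\emph{The total.} Two applications of (\ref{eq:tail}) give
$$\sum_{j\leq m}\alpha_j\Big(\sum_{i<j}\lambda(\cF_i)+\lambda(\cJ_j)\Big)
=\sum_{i<m}\alpha_i\,\lambda(\cL_i\setminus\cL_{i+1})
=\sum_{j\leq m}\alpha_j\,\lambda(\cL_0\setminus\cL_j).$$
So (\ref{eq:unroll}) shows that $f_0(N)-c(z)$ is at most
$$\sum_{j\leq m}\alpha_j\Big(2\lambda(\cL_0)-3\lambda(\cL_j)+\pi(V\setminus K_j)
+2\mu(\cL_0)-\mu(\cL_j)\Big).$$
For $j=0$, which has weight $1/2$, the bracket equals
$\pi(V\setminus K)-\lambda(\cL_0)+\mu(\cL_0)$. For $j\geq1$ it is at most
$2\lambda(\cL_0)+2\mu(\cL_0)$, by (\ref{eq:dead}). Therefore
$$f_0(N)\leq c(z)+\frac12\pi(V\setminus K)+\frac12\lambda(\cL_0)+\frac32\mu(\cL_0).$$
Finally $\lambda(\cL_0)\leq\pi(V\setminus K)/3$, and
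$\mu(\cL_0)\leq P(V\setminus K)/3$ by (\ref{eq:pay}).
\end{proof}

From now on, clusters, $\lambda$ and $\Gamma$ again refer to the first growth. Given
a spanning tree $S$, prune it to $B$, and apply Proposition~\ref{prop:pair} with
$K=V(B)$ and $O=\odd(B)$. The multigraph $B+N$ is connected and Eulerian. Let $W(S)$
be the cost of the solution obtained by shortcutting it. For $S=\Gamma$ and
$z=x/2+u$, Propositions \ref{prop:tree} and \ref{prop:pair} give, since $2a\geq2/3$,
\begin{equation}\label{eq:W0}
W(\Gamma)\leq\frac32c(x)+4aP(V)-G.
\end{equation}
This algorithm does not use $(x,y)$. With $a=1/3$ we obtain our first result.

\begin{thm}\label{thm:bi}
A deterministic polynomial-time algorithm finds a solution of PC-TSP whose cost is
at most
$$\frac32\,c(x)+\frac43\sum_{v\in V}\pi_v(1-y_v)$$
for every feasible solution $(x,y)$ of (LP).
\end{thm}

\section{Repairing a Random Tree}\label{sec:repair}

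The \emph{subtour relaxation} on a set $U$ asks for a vector $x'\geq0$ with degree
$2$ at each vertex and value at least $2$ on each cut.

\begin{prop}[Karlin, Klein and Oveis Gharan]\label{prop:kko}
Let $\eta=2.5\cdot10^{-19}$ and $\gamma=5\cdot10^{-17}$. Let $x'$ be feasible for the
subtour relaxation on a set $U\ni r$. There is a random connected spanning
multigraph $T$ on $U$, whose only cycle passes through $r$, and there is a random
vector $\sigma\geq0$, such that
$$E[T]=x',\qquad E[\sigma]\leq\frac{1-\gamma}{2}\,x',$$
and $\sigma(\delta(X))\geq1$ for all $X\subseteq U\setminus\{r\}$ with $d_T(X)$ odd
and $x'(\delta(X))<2+\eta$.
\end{prop}

This is \cite[Theorem 6.1]{KKO22} in other notation, with $\gamma$ rounded down.
There $r$ is split into two copies, and $T$ is the maximum entropy spanning tree
with marginals $x'$. For $\beta>0$ the theorem provides vectors $s\geq-\beta x'$ and
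$s^*\geq0$. Their sum is nonnegative on the cuts in question and has expectation at
most $-(\epsilon_P/3-125\eta)\beta x'$, where $\epsilon_P=3.12\cdot10^{-16}$. We take
$\sigma=(x'+(s+s^*)/\beta)/2$ and identify the two copies of $r$. As in
\cite{KKO22}, $T$ can be sampled in polynomial time up to any fixed error in total
variation.

From now on $(x,y)$ is an optimum solution of (LP). Set
$$\rho=0.12\,\eta,\qquad\tau=3\rho,\qquad a=0.334,\qquad U=\{v:y_v\geq1-\tau\}.$$

We move $x$ to $U$ by splitting off, as is also done in \cite{BN}. We use two
standard forms of this operation, both of which take polynomial time
\cite{Mader,Frank,GB}. First, splitting off $V\setminus U$ preserves the minimum cut
values between vertices of $U$. It yields a family $\Omega$ of paths with ends in
$U$, and weights $w$ with $\sum_{\omega\in\Omega}w_\omega\,\omega\leq x$. Regarding
each path as an edge between its ends, we have
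$$w(\delta(X))\geq2h(X)\geq2(1-\tau)\qquad
\text{for }\emptyset\neq X\subseteq U\setminus\{r\}.$$
Second, all cuts of $w/(1-\tau)$ have value at least $2$, so splitting off excess
degree turns it into a solution $x'$ of the subtour relaxation on $U$. The weight of
each edge of $x'$ is thereby divided among routes in the multigraph $(U,\Omega)$,
which together use at most $w/(1-\tau)$.

Take $T$ and $\sigma$ from Proposition~\ref{prop:kko}. (If $|U|\leq2$, then $x'=T$ is
empty or a doubled edge, and $\sigma=0$.) Replace each edge of $T$ by one of its
routes, chosen with probability proportional to weight. This gives a multigraph $T_1$
on $U$ with edges in $\Omega$ and $E[T_1]\leq w/(1-\tau)$. For any multigraph $H$ on
$U$ with edges in $\Omega$, let $\widehat H$ be obtained by replacing its edges by the
corresponding paths. We abbreviate $\widehat{T_1}$ to $\widehat T$. We also spread
$\sigma$ over the routes and their paths in the same proportions, obtaining
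$\widehat\sigma$. Then
\begin{equation}\label{eq:lift}
\odd(\widehat T)=\odd(T),\qquad
E\big[c(\widehat T)+c(\widehat\sigma)\big]\leq\frac{3-\gamma}{2(1-\tau)}\,c(x),
\end{equation}
and every $X\subseteq V$ satisfies
\begin{equation}\label{eq:liftcut}
\widehat\sigma(\delta(X))\geq\sigma(\delta(X\cap U)),\qquad
x(\delta(X))\geq(1-\tau)\,x'(\delta(X\cap U)).
\end{equation}

We cannot simply use $\widehat T$. The scaling costs about $\tau c(x)$, which is far
more than $\sigma$ can save. We therefore look for a tree of small excess that, after
pruning, uses little outside $\widehat T$.

\begin{prop}\label{prop:repair}
From $T_1$ one can construct, in randomized polynomial time, a spanning tree $S$ on $V$
such that, if $B$ is obtained by pruning $S$,
$$E[\exc(S)]\leq3.5\,G,\qquad
E\big[c(B\setminus\widehat T)\big]\leq3\tau\,c(x)+5.01\,\frac a\tau\,P(V).$$
\end{prop}

\begin{proof}
Suppose that $H'$ arises from a multigraph $H$ by replacing edges by paths. A path that
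crosses $\delta(C)$ $2i$ more times than the edge it replaces creates at most $i$ new
pieces in $C$. So for every set $C$,
\begin{equation}\label{eq:expand}
k_{H'}(C)\leq k_H(C)+\tfrac12\big(d_{H'}(C)-d_H(C)\big).
\end{equation}
Let $\emptyset\neq X\subseteq U$. If $|U|\geq2$, the degree constraints show that $T$ has
on average $|X|-x'(\delta(X))/2$ edges inside $X$. These contain at most one cycle, and
none if $r\notin X$. Hence $E[k_T(X)]\leq[r\in X]+x'(\delta(X))/2$, where $[r\in X]$ is
the indicator; this also holds for $|U|=1$. By (\ref{eq:expand}),
\begin{equation}\label{eq:pieces}
E[k_{T_1}(X)]\leq[r\in X]+\frac{w(\delta(X))}{2(1-\tau)}.
\end{equation}

\emph{Clusters that meet $U$.} Call a cluster $C$ \emph{tight} if $r\notin C$, the set
$X=C\cap U$ is nonempty, and $w(\delta(X))\leq2+2\tau$. For $\emptyset\neq Y\subsetneq X$,
the weight between $Y$ and $X\setminus Y$ is then
$$\tfrac12\big(w(\delta(Y))+w(\delta(X\setminus Y))-w(\delta(X))\big)\geq1-3\tau.$$
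Start with $H=T_1$ and process the tight clusters in order of creation. While $H$ has
more than one piece in $X$, take a piece $Y$, and add to $H$ a member of $\Omega$ that
joins $Y$ to $X\setminus Y$, chosen with probability proportional to $w$.

By (\ref{eq:pieces}), the expected number of additions for one cluster is at most
$2\tau/(1-\tau)$. A given $\omega$ can be added only for the first tight cluster that
contains both its ends, because these ends are connected inside that cluster afterwards.
So the expected number of added copies of $\omega$ is at most
$2\tau w_\omega/((1-\tau)(1-3\tau))\leq3\tau w_\omega$. Thus the final $H$ satisfies
\begin{equation}\label{eq:H}
E[H]\leq(1+5\tau)w,\qquad E[\widehat H]\leq(1+5\tau)x,\qquad
E\big[c(\widehat H-\widehat T)\big]\leq3\tau c(x).
\end{equation}

We claim that every cluster $C$ meeting $U$ satisfies
\begin{equation}\label{eq:high}
E[k_{\widehat H}(C)]-1\leq3g(C).
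\end{equation}
Let $X=C\cap U$, $g_2=(x(\delta(C))-w(\delta(X)))/2$ and $g_1=g(C)-g_2$. Both numbers are
nonnegative, since $h(C)=h(X)$. We first show that $E[k_H(X)]-1\leq3g_1$. If $C$ is
tight, the left side is $0$. If $r\in C$, it is at most $g_1/(1-\tau)$ by
(\ref{eq:pieces}). Otherwise $t=w(\delta(X))/2-1$ satisfies $\tau<t\leq g_1$, and
(\ref{eq:pieces}) gives the bound $(t+\tau)/(1-\tau)\leq3g_1$. Next, the extra crossings
of $\delta(C)$ by the paths of $\Omega$ have total weight at most $2g_2$. By
(\ref{eq:expand}) and (\ref{eq:H}), passing to $\widehat H$ adds at most $(1+5\tau)g_2$
pieces on average. This proves (\ref{eq:high}).

\emph{Clusters that avoid $U$.} Call such a cluster \emph{thin} if $x(\delta(C))\leq3$.
If it is not thin, then $g(C)\geq x(\delta(C))/6$, and (\ref{eq:expand}) and
(\ref{eq:H}) give
\begin{equation}\label{eq:thick}
E[k_{\widehat H}(C)]\leq\tfrac12E[d_{\widehat H}(C)]\leq3(1+5\tau)\,g(C).
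\end{equation}
Let $\cM$ be the family of maximal thin clusters. Call a member of $\cM$ \emph{visited} if
it meets $V(\widehat H)$. Let $Z$ be the union of $V(\widehat H)$ and the visited members.
Let $\Phi\subseteq\Gamma$ consist of $\Gamma_Z$ and the edges of $\Gamma$ inside visited
members. Then $\widehat H+\Phi$ is connected and spans $V$.

A cluster that avoids $Z$, or lies in a visited member of $\cM$, is connected by $\Phi$.
This covers all thin clusters. Any other cluster $C$ contains each visited member that it
meets. By Proposition~\ref{prop:forest}(i), each of its vertices is then joined to
$V(\widehat H)$ by edges of $\Phi$ inside $C$. So
$k_{\widehat H+\Phi}(C)\leq k_{\widehat H}(C)$.

Extract a spanning tree $S$ from $\widehat H+\Phi$ greedily in merging order, preferring
edges of $\Phi$ in ties. Then $\Phi\subseteq S$. An edge is rejected only if its ends are
already connected inside the smallest cluster containing both, so
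$k_S(C)=k_{\widehat H+\Phi}(C)$ for all clusters. Also $\bar c(S)\leq\bar c(\widehat H)$.
Now (\ref{eq:H}), (\ref{eq:high}) and (\ref{eq:thick}) give
$E[\exc(S)]\leq3(1+5\tau)G\leq3.5\,G$.

\emph{The new edges that survive pruning.} It remains to bound the length of
$A=B\cap\Phi$, which is the integral of its rate. Fix a moment. Call a current cluster
\emph{free} if it avoids $Z$ or is a proper subset of a visited member of $\cM$. Free
clusters avoid $U$.

Contract the current clusters, and follow a path of $\Phi$ from a cluster that is not
free. Until it reaches another cluster that meets $Z$, this path uses only edges of
$\Gamma_Z$. By Proposition~\ref{prop:forest}(ii) it therefore never reaches one. So each
tree of the contracted forest has at most one cluster that is not free, and $A$ has at most
as many edges between clusters as there are free clusters $D$ with $d_A(D)>0$. The rate of
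$A$ is thus at most
$$2\,\big|\{D\text{ active and free}\}\big|
+\big|\{D\text{ inactive and free}:\ d_A(D)=1\}\big|.$$

Let $D$ be counted in the second term. By pruning, a second edge of $B$ leaves $D$. This
edge is not in $\Phi$, so it is in $\widehat H$. Hence $D$ meets $Z$, and is a proper subset
of a visited $C\in\cM$. The edge leaves $C$, because $\Phi\subseteq S$ already connects $C$.
The second term is therefore at most the sum of $d_{\widehat H}(C)$ over the $C\in\cM$ not
yet created.

At every moment before the creation time $t_C$ of $C$, some cluster inside $C$ is active.
So $\sum_{C\in\cM}t_C\leq\Lambda$, where
$$\Lambda=\sum_{C:\,C\cap U=\emptyset}\lambda_C\leq a\,\pi(V\setminus U)\leq\frac a\tau P(V).$$
Using (\ref{eq:H}) and thinness, we get
$$E[c(A)]\leq2\Lambda+\sum_{C\in\cM}t_C\,E[d_{\widehat H}(C)]
\leq(5+15\tau)\Lambda\leq5.01\,\Lambda.$$
Every edge of $B\setminus\widehat T$ lies in $A$ or in $\widehat H-\widehat T$, so
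(\ref{eq:H}) completes the proof.
\end{proof}

\section{Combining the Algorithms}

When $G$ is large, the tree $\Gamma$ already beats $3/2$ by (\ref{eq:W0}). When $G$ is
small, the repaired tree does.

\begin{thm}\label{thm:main}
There is a randomized polynomial-time algorithm for PC-TSP whose expected cost is at most
$(3/2-10^{-37})\,LP$, where $LP$ is the optimum value of (LP).
\end{thm}

\begin{proof}
Let $S$ be the tree of Proposition~\ref{prop:repair}. We return the better of the
solutions for $\Gamma$ and for $S$.

Let $B$, $K$ and $u$ be given by Proposition~\ref{prop:tree} for $S$. Let $\Delta$ be the
set of edges of odd multiplicity in $B+\widehat T$. Checking edge by edge, we see that
\begin{equation}\label{eq:Delta}
c(B)+c(\Delta)\leq c(\widehat T)+2c(B\setminus\widehat T).
\end{equation}
We claim that
$$z=(1-\rho)\Big(\frac x2+u\Big)+\rho\,(\widehat\sigma+\Delta)$$
is a fractional $\odd(B)$-join. Let $r\notin X$ and let $d_B(X)$ be odd. The first term
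puts at least $1-\rho$ across $\delta(X)$, so we are done if $d_\Delta(X)>0$. Otherwise
$d_{\widehat T}(X)$ is odd, and hence so is $d_T(X\cap U)$. If
$x'(\delta(X\cap U))<2+\eta$, then $\widehat\sigma(\delta(X))\geq1$ by
(\ref{eq:liftcut}), and we are done again. In the remaining case (\ref{eq:liftcut}) and
$\rho+\tau=0.48\,\eta$ give
$$z(\delta(X))\geq(1-\rho)(1-\tau)(1+\eta/2)\geq1.$$

Since $z\geq(1-\rho)x/2$, Proposition~\ref{prop:pair} applies with $(1-\rho)y$ in place of
$y$. It gives
$$W(S)\leq c(B)+c(z)+\Big(\frac23+\frac\rho2\Big)\pi(V\setminus K)+\frac12P(V\setminus K).$$
The last two coefficients are at most $2a(1-\rho)$. So Proposition~\ref{prop:tree} and
(\ref{eq:Delta}) yield
\begin{eqnarray*}
W(S)&\leq&(1-\rho)\Big(\frac32c(x)+4aP(V)-G+2\,\exc(S)\Big)\\
&&{}+\rho\Big(c(\widehat T)+c(\widehat\sigma)+2c(B\setminus\widehat T)\Big).
\end{eqnarray*}
We take expectations, using (\ref{eq:lift}), Proposition~\ref{prop:repair}, $\tau=3\rho$
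and $\frac{3-\gamma}{2(1-\tau)}\leq\frac{3-\gamma}2+2\tau$:
\begin{equation}\label{eq:W1}
E[W(S)]\leq\Big(\frac32-\rho\Big(\frac\gamma2-8\tau\Big)\Big)c(x)+7.34\,aP(V)+6G.
\end{equation}
Giving (\ref{eq:W0}) weight $6/7$ and (\ref{eq:W1}) weight $1/7$ cancels $G$:
$$E\big[\min\{W(\Gamma),W(S)\}\big]\leq
\Big(\frac32-\frac\rho7\Big(\frac\gamma2-8\tau\Big)\Big)c(x)+1.496\,P(V).$$
As $\gamma\geq200\eta$, the saving on $c(x)$ is at least
$\gamma\eta/121>1.03\cdot10^{-37}$.

Finally, the output never costs more than $W(\Gamma)\leq\frac32LP$. Sampling $T$ with error
$10^{-40}$ in total variation therefore adds at most $1.5\cdot10^{-40}LP$ to the
expectation.
\end{proof}

In particular, the integrality gap of (LP) is at most $3/2-10^{-37}$. The bound
$\gamma\eta/121$ on the saving uses only that $\eta\leq\min\{\gamma/200,10^{-3}\}$. For the
TSP itself, Proposition~\ref{prop:kko} gives a saving of about $\gamma\eta/4$. Better
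constants in that proposition, within this range, thus pass to PC-TSP at a loss of a factor
of about $30$.

If the TSP algorithm is only available as a black box, we can follow \cite{G09}, with
Theorem~\ref{thm:bi} in place of the primal-dual algorithm.

\begin{thm}\label{thm:box}
Let $0<\varepsilon\leq1/2$. Given a polynomial-time algorithm for the metric TSP with ratio
$\beta=3/2-\varepsilon$ relative to the subtour relaxation, one obtains a polynomial-time
algorithm for PC-TSP with ratio $3/2-\varepsilon^2/18$ relative to (LP).
\end{thm}

\begin{proof}
Run the TSP algorithm on each of the at most $n$ sets $\{v:y_v\geq\theta\}$, $\theta>0$.
Return the best of these solutions and that of Theorem~\ref{thm:bi}. By splitting off, the
tour for $\theta$ has length at most $\beta c(x)/\theta$.

Let $\theta$ be uniform on $[2\beta/3,1]$, an interval of length $2\varepsilon/3$. The
expected cost of its tour, including penalties, is at most
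$$\frac3{2\varepsilon}\Big(\beta\ln\Big(1+\frac\varepsilon\beta\Big)c(x)+P(V)\Big)
\leq\Big(\frac32-\frac\varepsilon2\Big)c(x)+\frac3{2\varepsilon}P(V),$$
because $\ln(1+t)\leq t-\frac{t^2}{2(1+t)}$ for $t\geq0$. Give this bound weight
$\varepsilon/9$, and give the remaining weight to Theorem~\ref{thm:bi}. The result is
$$\Big(\frac32-\frac{\varepsilon^2}{18}\Big)c(x)
+\Big(\frac32-\frac{4\varepsilon}{27}\Big)P(V)
\leq\Big(\frac32-\frac{\varepsilon^2}{18}\Big)LP.$$
\end{proof}

With the deterministic algorithm of \cite{KKO23}, for which $\varepsilon=10^{-36}$, this
gives a deterministic ratio below $3/2-10^{-74}$.

Two questions suggested by \cite{BKN} are not settled here. One is whether the factor $4/3$
in Theorem~\ref{thm:bi} can be lowered to $1$. The other is whether every guarantee for the
TSP passes to PC-TSP without any loss.

\end{document}
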